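\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Criteria for Fermat--Catalan]
{Short Proofs of the Cyclotomic Criteria for the Fermat--Catalan Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Mih\u{a}ilescu's class number criteria for
$x^p+y^p=z^q$ and for Catalan's equation in the rationals, in a somewhat
larger range of exponents.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $p,q$ be odd primes. A \emph{solution} of the Fermat--Catalan equation
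\begin{equation}\label{FC}
x^p+y^p=z^q
\end{equation}
will mean a triple of coprime nonzero integers satisfying it. There is none
for $p=q$, by Fermat's Last Theorem, so we take $p\ne q$. Darmon and Granville
\cite{DG} showed that each pair of exponents admits only finitely many
solutions; see \cite{BMS} for a survey. Mih\u{a}ilescu \cite{Mi} studied
\eqref{FC} by cyclotomy, under conditions on the relative class numbers
$h_n^-$ of the $n$-th cyclotomic fields. Alth\"ofer, M\"uller and Pint\'er
\cite{AMP} recently obtained a criterion of this kind for $y=x+1$. They also
report a nonexistence statement proposed in \cite{Mi2}, and a proof of Beal's
conjecture announced by OpenAI \cite{OA}, which would exclude all solutions of
\eqref{FC}. We have not examined these two works and make no use of them.

The aim of this paper is to prove Theorems 2--5 of \cite{Mi} directly, from
textbook facts. We state them with the condition
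\begin{equation}\label{size}
q<\max\Bigl\{p,\ \frac{p(p-6)}{12}\Bigr\},
\end{equation}
where \cite{Mi} has the smaller quantity $p(p-20)/16$ in the second place. The
first theorem is the case distinction on which the others rest.

\begin{theorem}[cf.\ {\cite[Theorem 2]{Mi}}]\label{T1}
If \eqref{size} holds and $q\nmid h_p^-$, then in every solution of \eqref{FC}
one of $x$, $y$, $x+y$, $x-y$ is divisible by $q^2$.
\end{theorem}

The next one involves the product $h(p,q)$ of $h_p^-$ with certain generalized
Bernoulli numbers, recalled in Section \ref{lower}.

\begin{theorem}[cf.\ {\cite[Theorem 3]{Mi}}]\label{T2}
If \eqref{size} holds, $q\nmid h(p,q)$ and $p\not\equiv1\pmod q$, then every
solution of \eqref{FC} satisfies
\[
\max\{|x|,|y|\}>\frac12\Biggl(\frac1{p(p-1)}
\biggl(\frac{q^{(q-2)/(q-1)}}{2}\biggr)^{p-2}\Biggr)^{q}.
\]
\end{theorem}

The inequality is misprinted in the statement in \cite{Mi}, which excludes the
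solutions above the bound. The proof given there concerns the lower bound just
stated. The central result uses a stronger class number condition.

\begin{theorem}[cf.\ {\cite[Theorem 4]{Mi}}]\label{T3}
Let $p,q>3$ satisfy \eqref{size} and
\begin{equation}\label{reg}
-1\in\langle p\bmod q\rangle,\qquad q\nmid h_{pq}^-,
\end{equation}
and suppose that
\begin{equation}\label{wief}
a^{q-1}\not\equiv1\pmod{q^2}\qquad\text{for each }a\in\{2,\ p,\ 2^{p-1}p^p\}.
\end{equation}
Given a solution of \eqref{FC}, put $k=v_q(xy)$. Then:
\begin{itemize}
\item[A.] $p\nmid z$ and $k\ge2$; if $q\equiv1\pmod p$, then $k\ge3$.
\item[B.] $\min\{|x|,|y|\}>\dfrac q8\cdot q^{(k-1)(p-1)(q-2)}$.
\end{itemize}
\end{theorem}

Part B gives both bounds of \cite[Theorem 4]{Mi} with $c_1(q)=q/8$, and improves
them by a factor $p^{q-2}$. The last theorem depends on the exponents alone.

\begin{theorem}[cf.\ {\cite[Theorem 5]{Mi}}]\label{T4}
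Let $p,q>3$, and suppose that \eqref{size}, \eqref{reg} and \eqref{wief} hold
for both $(p,q)$ and $(q,p)$. Then $U^p+V^q=1$ has no solution in nonzero
rational numbers.
\end{theorem}

The division into cases is that of \cite{Mi}. So are the congruence of Lemma
\ref{cong}, the idea of exploiting a run of its coefficients, the use of traces
and of a real product for lower bounds, and the kind of quotient used in
Proposition \ref{cube}. Lifting Frobenius modulo $q^2$ is familiar from
\cite{Mi1}, and Lemma \ref{factor} is standard (cf.\ \cite{BH}, \cite{AMP}).
The simplifications are the following.
\begin{itemize}
\item Theorem \ref{T1} comes from counting the roots of one polynomial. This
replaces a calculus of difference operators and its two separate cases.
\item The descent acts on a single field element, so there are no units, common
divisors or principal ideals to keep track of. The quadratic substitution in it
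is Kummer's \cite[Chapter 9]{Wa}. Kraus \cite{Kr} ends Kummer's descent by
playing a growing valuation against Faltings' theorem. We use the same growth,
but our heights stay bounded, so Northcott's theorem suffices.
\item The analysis of cyclotomic units of conductor $pq$ is not needed at all.
\item The comparison of $|x|$ with $|y|$ follows from Rolle's theorem, in the
manner usual for integer points on arcs \cite{BP}, with no remainder estimates.
\end{itemize}
Section \ref{lower} serves only for Theorem \ref{T2}, and nothing else depends
on it.

\section{Generalities}
\subsection{Notation}
Let $\zeta,\xi$ be primitive roots of unity of orders $p,q$, and
\[
K=\Q(\zeta)\ \subset\ F=K(\xi+\xi^{-1})\ \subset\ L=K(\xi),\qquad
\wp=(1-\zeta),\qquad\lambda=1-\xi .
\]
We write $\mu_n$ for the group of $n$-th roots of unity and $v_q$ for the
$q$-adic valuation. The valuation of $L$ at a prime $\fl$ is $\ord_\fl$. At a
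prime $\fq\mid q$ of $L$ we have $\ord_\fq\lambda=1$ and $\ord_\fq q=q-1$. For a
solution of \eqref{FC}, put $e=1$ if $p\mid z$ and $e=0$ otherwise, and
\[
\alpha=x+\zeta y,\qquad\gamma=\alpha/\bar\alpha,\qquad
X=\max\{|x|,|y|\},\qquad Y=\min\{|x|,|y|\}.
\]

\subsection{Consequences of the Class Number Conditions}
\begin{lemma}\label{factor}
We have $(\alpha)=\wp^e\fa^q$ for an integral ideal $\fa$ of $K$, and
\[
p^e(x+y)=A^q,\qquad \frac{x^p+y^p}{x+y}=p^eB^q\qquad\text{with }A,B\in\Z.
\]
If $q\nmid h_p^-$, then $\gamma=\beta^q$ for some $\beta\in K$.
\end{lemma}
\begin{proof}
The numbers $x+\eta y$, $\eta\in\mu_p$, have product $z^q$. They are pairwise
coprime away from $\wp$, and congruent modulo $\wp$. If $e=1$, then $p\mid x+y$,
so $\wp$ divides $\alpha=(x+y)+(\zeta-1)y$ exactly once. This gives $\fa$. Take
$B$ to be its norm and $A=z/B$, which is an integer because its $q$-th power is.

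The class of $\fa/\bar\fa$ is killed by $q$ and inverted by complex conjugation,
so it is trivial if $q\nmid h_p^-$. Then $\gamma=\varepsilon b^q$ with $b\in K$
and $\varepsilon$ a unit, and
$\gamma^2=\gamma/\bar\gamma=(\varepsilon/\bar\varepsilon)(b/\bar b)^q$. By
Kronecker's theorem $\varepsilon/\bar\varepsilon\in\mu_{2p}$, so it is a $q$-th
power in $K$. Hence so are $\gamma^2$ and $\gamma$.
\end{proof}

\begin{lemma}\label{kummer}
Suppose that $q\nmid h_{pq}^-$. Then $q\nmid h_p^-$. Moreover, let
$u\in L^\times$ generate the $q$-th power of a fractional ideal, and let
$\ord_\fq(u-1)\ge q$ for all $\fq\mid q$. Then $u$ is a $q$-th power in $K(u)$.
\end{lemma}
\begin{proof}
Since $L(\mu_{q^2})/L$ is ramified, the reflection theorem
\cite[Theorem 10.11]{Wa} bounds the $q$-rank of the plus part of the class group
of $L$ by that of the minus part. So $q$ does not divide the class number of $L$,
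nor that of $K$, as $[L:K]=q-1$.

The extension $L(u^{1/q})/L$ is unramified away from $q$, by the condition on the
ideal $(u)$. It is generated by a root of $((1+\lambda T)^q-u)/\lambda^q$. At
$\fq\mid q$ this monic polynomial is integral, and its derivative is congruent to
the unit $q/\lambda^{q-1}$. Thus the extension is unramified everywhere, and it
is trivial by class field theory. Now take the norm from $L$ to $K(u)$, whose
degree is prime to $q$.
\end{proof}

\subsection{The Binomial Series}
Let $b\in\Q$ with $v_q(b)=k\ge2$. For $n\ge1$ we have
\begin{equation}\label{E}
E(n):=v_q\Bigl(\tbinom{1/q}{n}b^n\Bigr)=(k-1)n-v_q(n!)
\ \ge\ (k-1)n-\frac{n-1}{q-1},
\end{equation}
and we put $E(0)=0$. So for integral $\tau\in K\otimes\Q_q$, the series
$\sum_n\binom{1/q}{n}(b\tau)^n$ converges to a $q$-th root of $1+b\tau$. This
root is the only one, since an unramified extension of $\Q_q$ does not contain
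$\mu_q$. In particular, a unit of $\Z_q$ which is a $q$-th power modulo $q^2$ is
a $q$-th power.

\section{The Case Distinction}
Here we assume $q\nmid h_p^-$. After exchanging $x$ and $y$ if necessary, we have
$q\nmid x$. Put $t=-y/x\in\Z_q$.

\begin{lemma}\label{cong}
In $\Z_q[\zeta]=\Z[\zeta]\otimes\Z_q$ we have
\begin{equation}\label{log}
\frac{t-t^q}{q}\,(\zeta^q-\zeta^{-q})\equiv
\sum_{0<|n|<q}\frac{t^{|n|}-t^{q+1-|n|}}{n}\,\zeta^n\pmod q .
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma:\zeta\mapsto\zeta^q$ be the Frobenius automorphism, and work in the
completion of $K$ at a prime above $q$. If $\beta$ is integral there, then
$\beta^q\equiv\sigma\beta\pmod q$, so $\gamma^q\equiv\sigma\gamma\pmod{q^2}$.
Otherwise the same holds for $1/\gamma$. In both cases
$\alpha^q\,\sigma\bar\alpha\equiv\bar\alpha^q\,\sigma\alpha\pmod{q^2}$. Thus
$(1-t\zeta)^q(1-t\zeta^{-q})$ is congruent to its complex conjugate modulo $q^2$.
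Since $(-1)^n\binom qn\equiv-q/n\pmod{q^2}$ for $0<n<q$, this product is
congruent to
\[
1+t^{q+1}-t^q\zeta^q-t\zeta^{-q}
-q\sum_{n=1}^{q-1}\frac{t^n\zeta^n+t^{q+1-n}\zeta^{-n}}{n}.
\]
Subtract the conjugate and divide by $q$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
If $t\equiv0,\pm1\pmod q$, the right side of \eqref{log} vanishes modulo $q$.
Then $t\equiv t^q\equiv0,\pm1\pmod{q^2}$, which is the assertion.

Assume therefore that $t\ne0,\pm1$ in $\F_q$, so $q\ge5$. We compute in $\F_q$.
The terms of \eqref{log} with $p\mid n$ cancel in pairs, and
$\zeta,\dots,\zeta^{p-1}$ is a basis of $\Z[\zeta]/(q)$. After division by $t$
we get
\begin{equation}\label{sys}
\sum_{\substack{|n|<q\\ n\equiv r\ (\mathrm{mod}\ p)}}
\frac{t^{|n|-1}-t^{1-|n|}}{n}=0
\qquad\text{for all }r\not\equiv0,\pm q\pmod p .
\end{equation}

If $p>q+2$, the equation for $r=2$ reads $t=t^{-1}$, which is false. If $p=q+2$,
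put $s=t+t^{-1}$. The equation for $r=3$ has the terms $n=3,1-q$, and that for
$r=4$ has the terms $n=4,2-q$. Divided by $t-t^{-1}$, they read $s=3$ and
$s^2-1=2s$. Hence $8=6$, which is also false.

Now let $p<q$. There is a set $I$ of consecutive integers, none congruent to $0$
or $\pm q$ modulo $p$, with $(p-3)/3\le|I|<p$. No translate $I+jp$ contains $0$
or $\pm q$. So the terms of \eqref{sys} for $r\in I$ are the $n=r+jp$, where $j$
runs over a set $J$ of $m\ge1$ consecutive integers which is independent of $r$.
The sign $\epsilon_j$ of $r+jp$ is also independent of $r$, and $(m-1)p<2q$.
Clearing denominators turns \eqref{sys} into
\[
t^{2r}P_+(r)=P_-(r)\quad(r\in I),\qquad\text{where}\quad
P_\pm(T)=\sum_{j\in J}\epsilon_j\,t^{\pm(jp-\epsilon_j)}
\prod_{i\in J\setminus\{j\}}(T+ip).
\]
The points $-jp$, $j\in J$, are distinct in $\F_q$, so $P_\pm$ does not vanish at
them. Thus $P_+$ and $P_-$ are nonzero, of degree at most $m-1$. As $t^2\ne1$,
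the leading terms do not cancel in
\[
t^2P_+(T+1)P_-(T)-P_+(T)P_-(T+1).
\]
This nonzero polynomial has degree at most $2m-2$, and it vanishes at $r$ whenever
$r,r+1\in I$. Therefore
\[
\frac{p-6}{3}\le|I|-1\le2m-2<\frac{4q}{p},
\]
contrary to \eqref{size}. \qed

\section{The Wieferich Cases}
\begin{proposition}\label{Pw}
Suppose that $q\nmid p-1$ and that \eqref{wief} holds. Then $q^2\nmid x-y$, and
$q^2\mid y$ implies $e=0$.
\end{proposition}
\begin{proof}
Write $a\sim b$ if $a/b$ is a $q$-th power in $(\Z/q^2\Z)^\times$. Thus $a\sim1$
means $a^{q-1}\equiv1\pmod{q^2}$. If $q^2\mid x-y$, then \eqref{FC} gives
$2x^p\sim1$ and Lemma \ref{factor} gives $x^{p-1}\sim p^e$. Hence
$2^{p-1}p^{ep}\sim1$. This contradicts \eqref{wief}, since $2^{p-1}\sim1$ implies
$2\sim1$. If $q^2\mid y$, then $x^p\sim1$ and $x^{p-1}\sim p^e$. So $p^e\sim1$,
and $e=0$.
\end{proof}

\section{Lower Bounds and Proof of Theorem \ref{T2}}\label{lower}
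Let $\omega$ be the Teichm\"uller character modulo $q$, and let $\chi$ run over
the nontrivial even characters modulo $p$ with values in $\overline{\Q}_q$. We
take the number $h(p,q)$ of \cite{Mi} in the normalization
\[
h(p,q)=h_p^-\prod_\chi B_{1,\chi\omega^{-1}},\qquad
B_{1,\psi}=\frac1{pq}\sum_{a=1}^{pq}a\,\psi(a).
\]
In this section we assume the hypotheses of Theorem \ref{T2}.

\begin{lemma}\label{refl}
Let $u\in K^\times$ generate the $q$-th power of an ideal. If $u$ is a $q$-th
power in $K\otimes\Q_q$ and $u/\bar u$ is a $q$-th power in $K$, then $u$ is a
$q$-th power in $K$.
\end{lemma}
\begin{proof}
Let $W\subset K^\times/K^{\times q}$ be generated by the conjugates of $u$. It is
fixed by complex conjugation and killed by the norm. Since $q\nmid p-1$, only
nontrivial even characters $\chi$ occur in $W\otimes\overline{\F}_q$. The group
$W$ injects into $L^\times/L^{\times q}$, and $L(W^{1/q})/L$ is unramified. So
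$\Hom(W,\mu_q)$ is a quotient of the class group of $L$, as a Galois module, and
its characters have the form $\omega\chi^{-1}$.

For $c$ prime to $pq$, let $\sigma_c$ raise $\zeta\xi$ to the power $c$. By
Stickelberger's theorem \cite[Theorem 6.10]{Wa}, the element
$(c-\sigma_c)\frac1{pq}\sum_a a\sigma_a^{-1}$, summed over the $0<a<pq$ prime to
$pq$, has integer coefficients and annihilates the class group. Its value at
$\omega\chi^{-1}$ is $(c-\omega\chi^{-1}(c))B_{1,\chi\omega^{-1}}$. The first
factor is a $q$-adic unit if $c\equiv1\pmod q$ and $\chi(c)\ne1$. Hence all the
factors of $h(p,q)$ are $q$-integral, and by hypothesis they are units. So none
of the characters $\omega\chi^{-1}$ can occur, and $W$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1} we may assume that $q\nmid x$ and that $q^2$ divides
$\delta=y-fx$ for some $f\in\{0,\pm1\}$. Here $\delta\ne0$, because $yz\ne0$ and
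$\pm2$ is not a $q$-th power. Put $\nu=\zeta^{-1}+f$, which has norm $1$ or $p$.
Since $q\nmid p-1$, there is an $s$ with $0\le s<q$ such that
\[
u=\frac{p^s\alpha}{1+f\zeta}=p^sx\Bigl(1+\frac{\delta}{x\nu}\Bigr)
\]
generates the $q$-th power of an ideal. This ideal is integral, as $u$ has order
at least $-1$ at $\wp$. The norm of $u$ is a $q$-th power congruent to
$(p^sx)^{p-1}$ modulo $q^2$, so $p^sx=a^q$ with $a\in\Z_q^\times$. Also
$u/\bar u\in\gamma\mu_{2p}$. By Lemmas \ref{factor} and \ref{refl}, $u=\rho^q$
with $\rho\in\Z[\zeta]$, and
\[
\rho=a\sum_{n\ge0}\tbinom{1/q}{n}(\delta/x)^n\nu^{-n}
\qquad\text{in }K\otimes\Q_q.
\]
All conjugates of $\rho$ have absolute value less than $p(2X)^{1/q}$, because
$|1+f\eta|>1/p$ for $\eta\in\mu_p\setminus\{1\}$.

Use \eqref{E} with $b=\delta/x$. Let $M=\min_{n\ge p-1}E(n)>0$, and let $N$ be
the largest index with $E(N)<M$. Then $N\le p-2$, and $E(n)>E(N)$ for all $n>N$.
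Moreover
\[
E(N)\ge E(N+1)-(k-1)\ge M-(k-1)\ge(p-2)\,\frac{q-2}{q-1},
\]
so in particular $N\ge1$.

Let $\theta=\zeta^{-1}-\zeta^{-2}$ and $\Tr=\Tr_{K/\Q}$. Then
$\Tr(\theta\zeta^{-i})$ is $0$ for $0\le i\le p-3$ and $-p$ for $i=p-2$. The same
therefore holds for $\Tr(\theta\nu^i)$. By the minimal polynomial of $\nu$, the
number $\Tr(\theta/\nu)$ is $p$ divided by the norm of $\nu$, a $q$-adic unit. So
in the expansion of the rational integer $\Delta=\Tr(\theta\nu^{N-1}\rho)$ the
terms with $n<N$ vanish, and the term $n=N$ has smaller valuation than all later
ones. Thus $v_q(\Delta)=E(N)$, and
\[
q^{(p-2)(q-2)/(q-1)}\le|\Delta|<(p-1)\,2^{p-2}\,p\,(2X)^{1/q}.\qedhere
\]
\end{proof}

\section{Kummer Descent}
From now on $p,q>3$ and \eqref{reg} holds. In particular $q\nmid p-1$.

\begin{lemma}\label{roots}
Let $w\in F^\times$ with $w^q\ne1$, and let $\fl$ be a prime of $L$.
\begin{itemize}
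\item[(a)] If $\fl\nmid q$ and $q\mid\ord_\fl(w^q-1)$, then the $q$ numbers
$\ord_\fl(w-\xi^i)$ are congruent modulo $q$.
\item[(b)] If $\fl\mid p$, then the numbers $\ord_\fl(w-\xi^i)$ with $q\nmid i$
are equal.
\item[(c)] If $\fl\mid q$ and $N=\ord_\fl(w^q-1)>0$, then
$\ord_\fl(w-\xi^i)=1$ for $q\nmid i$, and $\ord_\fl(w-1)=N-q+1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $\ord_\fl w<0$, the numbers are equal. Otherwise they are nonnegative, at
most one is positive, and their sum is $\ord_\fl(w^q-1)$.

The automorphism $\xi\mapsto\xi^{-1}$ of $L/F$ fixes every prime above $q$, by
ramification. It also fixes every prime above $p$, because
$-1\in\langle p\bmod q\rangle$ and these primes are totally ramified over
$\Q(\xi)$. So for $\fl\mid pq$ and $q\nmid i$,
\[
\ord_\fl(w-\xi^i)=\ord_\fl(w-\xi^{-i})\le\ord_\fl(\xi^i-\xi^{-i})=\ord_\fl\lambda .
\]
In (b) this shows that $\ord_\fl(w-\xi^i)=\min\{0,\ord_\fl w\}$. In (c) we have
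$w\equiv1\equiv\xi^i\pmod\fl$, so $\ord_\fl(w-\xi^i)=1$. The last assertion
follows from $w^q-1=\prod_i(w-\xi^i)$.
\end{proof}

\begin{proposition}\label{descent}
No $u\in F\setminus\{0,1\}$ has all of the following properties:
\begin{itemize}
\item[(i)] $q\mid\ord_\fl u$ for all primes $\fl$ of $L$;
\item[(ii)] $q\mid\ord_\fl(u-1)$ for all $\fl\nmid pq$;
\item[(iii)] $\ord_\fq(u-1)>2q$ for all $\fq\mid q$.
\end{itemize}
\end{proposition}
\begin{proof}
Given such a $u$, Lemma \ref{kummer} yields $w\in F$ with $w^q=u$. For $i=1,2$ put
\[
d_i=(1-\xi^i)(1-\xi^{-i}),\qquad
n_i=\frac{(w-\xi^i)(w-\xi^{-i})}{d_i}=w+\frac{(w-1)^2}{d_i}\in F^\times,
\]
and let
\[
u'=\frac{n_1}{n_2},\qquad\text{so that}\qquad
u'-1=\frac{d_2-d_1}{d_1}\cdot\frac{(w-1)^2}{(w-\xi^2)(w-\xi^{-2})}\ne0 .
\]
Each of $d_1$, $d_2$ and $d_2-d_1=-\xi^{-2}(1-\xi)(1-\xi^3)$ is a unit times
$\lambda^2$. By Lemma \ref{roots}(a), the orders of $u'$ and $u'-1$ at any
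$\fl\nmid pq$ are multiples of $q$. By (b) and (c), $u'$ is a unit at the primes
above $pq$. If $\fq\mid q$ and $N=\ord_\fq(u-1)$, then (c) also gives
\begin{equation}\label{grow}
\ord_\fq(u'-1)=2(N-q+1)-2=2N-2q>N.
\end{equation}
So $u'$ again satisfies (i)--(iii), and we can iterate. By \eqref{grow} the
iterates are pairwise distinct.

On the other hand, $u'$ is a fixed rational function of degree $2$ in $w$. The
absolute logarithmic height therefore satisfies
\[
\hgt(u')\le2\hgt(w)+C=\frac2q\hgt(u)+C,
\]
with $C$ depending only on $q$ \cite[Theorem B.2.5]{HS}. Since $2/q<1$, the
iterates have bounded height. This contradicts Northcott's theorem that a number
field has only finitely many elements of bounded height \cite[Theorem B.2.3]{HS}.
\end{proof}

\section{Case Analysis}
We return to a solution of \eqref{FC}. Its number $\gamma$ generates the ideal
$(\fa/\bar\fa)^q$, and
\begin{equation}\label{ids}
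\gamma+\zeta=\frac{(1+\zeta)(x+y)}{\bar\alpha},\qquad
\gamma-1=\frac{(\zeta-\zeta^{-1})\,y}{\bar\alpha}.
\end{equation}
Note that $\bar\alpha$ is prime to $q$ when $q$ divides $x+y$ or $y$.

\subsection{The Descent Cases}
\begin{proposition}\label{Pd}
We have $q\nmid x+y$. If $y$ is a $q$-th power, then also $q\nmid y$.
\end{proposition}
\begin{proof}
If $q\mid x+y$, take $u=-\gamma/\zeta$. If $y$ is a $q$-th power divisible by
$q$, take $u=\gamma$. By \eqref{ids} and Lemma \ref{factor}, $u$ satisfies (i)
and (ii), and $u\ne1$. Also $\ord_\fq(u-1)\ge q(q-1)>2q$ for all $\fq\mid q$.
This contradicts Proposition \ref{descent}.
\end{proof}

\subsection{The Remaining Case}
In this subsection $e=0$ and $k=v_q(y)\ge2$.

\begin{proposition}\label{cube}
If $q\equiv1\pmod p$, then $k\ge3$.
\end{proposition}
\begin{proof}
Suppose that $k=2$. By Lemmas \ref{kummer} and \ref{factor}, $\gamma=\beta^q$ with
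$\beta\in K$. By \eqref{ids} and Lemma \ref{roots}(c), $\ord_\fq(\beta-1)=q-1$
for all $\fq\mid q$. As $1+\zeta$ and $1+\zeta\xi$ are units, the number
\[
u=\frac{1+\zeta}{1+\zeta\xi}\cdot\frac{\beta+\zeta\xi}{\beta+\zeta}
=1+\frac{\zeta\lambda(\beta-1)}{(1+\zeta\xi)(\beta+\zeta)}
\]
satisfies $\ord_\fq(u-1)=q$. Put $w=-\beta/\zeta$. Then
$w^q-1=-(\gamma+\zeta)/\zeta$ generates the $q$-th power of an ideal, by
\eqref{ids} and $e=0$. Since $u$ is a unit times $(w-\xi)/(w-1)$, Lemma
\ref{roots}(a) shows that $u$ does too. By Lemma \ref{kummer}, $u=v^q$ with
$v\in L$.

Fix $\fq\mid q$. Then $v\equiv1\pmod\fq$, and the residue field is $\F_q$. So
$(1-v)/\lambda\equiv i\pmod\fq$ for some integer $i$, that is,
$v\equiv\xi^i\pmod{\fq^2}$. Hence $u-1=\prod_j(v-\xi^j)$ has order at least
$q+1$ at $\fq$, a contradiction.
\end{proof}

\begin{proposition}\label{min}
We have $Y>\frac q8\cdot q^{(k-1)(p-1)(q-2)}$.
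\end{proposition}
\begin{proof}
Recall that $x+y=A^q$. We have $\alpha/A^q\equiv1\pmod{q^2}$, so Lemma
\ref{kummer} gives $\alpha=\rho^q$ with $\rho\in\Z[\zeta]$. Now
$\rho^q\equiv A^q\pmod\wp$ and $q\nmid p-1$, whence $\rho\equiv A\pmod\wp$.
Write $\rho=R(\zeta)$ with $R\in\Z[T]$ of degree at most $p-1$. Adding a multiple
of $1+T+\dots+T^{p-1}$ to $R$, we can arrange that $R(1)=A$. Then
\begin{equation}\label{group}
R(\eta)^q=x+\eta y\qquad\text{for all }\eta\in\mu_p .
\end{equation}

\emph{A lower bound for $X$.} The coefficient of $T^{p-1}$ in $R$ is
$c=\frac1p\sum_\eta\eta R(\eta)$, so $|c|\le(2X)^{1/q}$. As
$x\equiv A^q\pmod{q^2}$, we have $x=a^q$ with $a\in\Z_q^\times$. Expanding
\eqref{group} by the binomial series gives
\[
c=a\sum_{n\equiv-1\ (\mathrm{mod}\ p)}\tbinom{1/q}{n}(y/x)^n .
\]
For $n\ge2p-1$, \eqref{E} shows that
$E(n)\ge\frac34(k-1)n>(k-1)(p-1)\ge E(p-1)$. So $v_q(c)=E(p-1)$, and
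$|c|\ge q^{E(p-1)}$. By \eqref{E} again,
\begin{equation}\label{Xbig}
(2X)^{1-1/q}\ge q^{(k-1)(p-1)(q-1)-(p-2)}\ge q\cdot q^{(k-1)(p-1)(q-2)} .
\end{equation}

\emph{Comparison of $Y$ with $X$.} Let $m=(p-1)/2\ge2$. Reduce the exponents in
$R(T)R(T^{-1})$ modulo $p$ to the range $[-m,m]$. The result is symmetric, so it
equals $g(T+T^{-1})$ with $g\in\Z[S]$ of degree at most $m$. By \eqref{group},
$g$ agrees at the $m+1$ points $\eta+\eta^{-1}$ with the positive function
\[
\varphi(S)=(x^2+y^2+xyS)^{1/q}\qquad(-2\le S\le2).
\]
This function is smooth, because $x^2+y^2+xyS\ge(X-Y)^2\ge1$. By Rolle's theorem
there is an $S\in(-2,2)$ with
\[
\frac{g^{(m)}(S)}{m!}=\frac{\varphi^{(m)}(S)}{m!}
=\tbinom{1/q}{m}(xy)^m(x^2+y^2+xyS)^{1/q-m}.
\]
The left side is an integer and the right side is not zero. As
$\bigl|\binom{1/q}{m}\bigr|<1$, it follows that
\[
XY\ge(X-Y)^{2-2/(qm)}\ge(X-Y)^{2-1/q}.
\]
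If $Y\le X/2$, this gives $Y>X^{1-1/q}/4$. The same inequality is trivial if
$Y>X/2$. Thus $Y>(2X)^{1-1/q}/8$, and \eqref{Xbig} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
By Lemma \ref{kummer} and Theorem \ref{T1}, $q^2$ divides one of $x$, $y$, $x+y$,
$x-y$. Proposition \ref{Pd} excludes $x+y$, and Proposition \ref{Pw} excludes
$x-y$. By symmetry we may assume that $q^2\mid y$, and then $e=0$ by Proposition
\ref{Pw}. Propositions \ref{cube} and \ref{min} give the remaining assertions.
\qed

\section{Catalan's Equation in the Rationals}
\begin{proof}[Proof of Theorem \ref{T4}]
Let $U^p+V^q=1$ with $U,V\in\Q^\times$. The numbers $U^p$ and $V^q$ have the same
denominator, which is therefore a $pq$-th power $c^{pq}$. So $U=a/c^q$ and
$V=b/c^p$, where $a,b,c$ are pairwise coprime nonzero integers with
$a^p+b^q=c^{pq}$. We write this in two ways:
\[
(-a)^p+(c^q)^p=b^q,\qquad(-b)^q+(c^p)^q=a^p .
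\]
Part A of Theorem \ref{T3} gives $q\mid ac$ for the first equation. For the
second, in which $p$ and $q$ are exchanged, it gives $q\nmid a$. Hence $q\mid c$.
But then the first equation is a solution of \eqref{FC} in which $y=c^q$ is a
$q$-th power divisible by $q$. This contradicts Proposition \ref{Pd}.
\end{proof}

\begin{thebibliography}{BMS}
\bibitem[AMP]{AMP} I. Alth\"ofer, K. M\"uller and \'A. Pint\'er: \emph{A
cyclotomic class number criterion for $x^p+(x+1)^p=Y^q$}, arXiv:2612.45400.

\bibitem[BMS]{BMS} M. Bennett, P. Mih\u{a}ilescu and S. Siksek: \emph{The
generalized Fermat equation}, in: Open Problems in Mathematics, Springer (2016).

\bibitem[BP]{BP} E. Bombieri and J. Pila: \emph{The number of integral points on
arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[BH]{BH} Y. Bugeaud and G. Hanrot: \emph{Un nouveau crit\`ere pour
l'\'equation de Catalan}, Mathematika \textbf{47} (2000), 63--73.

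\bibitem[DG]{DG} H. Darmon and A. Granville: \emph{On the equations $z^m=F(x,y)$
and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem[HS]{HS} M. Hindry and J. Silverman: \emph{Diophantine Geometry: An
Introduction}, Graduate Texts in Mathematics \textbf{201}, Springer (2000).

\bibitem[Kr]{Kr} A. Kraus: \emph{\'Equation de Fermat et nombres premiers
inertes}, arXiv:1411.7537.

\bibitem[Mi]{Mi} P. Mih\u{a}ilescu: \emph{A cyclotomic investigation of the
Catalan--Fermat conjecture}, arXiv:math/0702766.

\bibitem[Mi1]{Mi1} P. Mih\u{a}ilescu: \emph{A class number free criterion for
Catalan's conjecture}, J. Number Theory \textbf{99} (2003), 225--231.

\bibitem[Mi2]{Mi2} P. Mih\u{a}ilescu: \emph{The strong Fermat--Catalan
equation}, arXiv:2509.18275 (as cited in \cite{AMP}).

\bibitem[OA]{OA} OpenAI: \emph{Beal's conjecture and primes of order three},
preprint, December 2026 (as cited in \cite{AMP}).

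\bibitem[Wa]{Wa} L. Washington: \emph{Introduction to Cyclotomic Fields}, Second
Edition, Graduate Texts in Mathematics \textbf{83}, Springer (1997).
\end{thebibliography}
\end{document}
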